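# Splitting methods with complex coefficients for the Schrödinger equation: an order barrier on the torus and stability in the whole space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In finite dimension, symmetric-conjugate splitting methods are typically conjugate to unitary maps when the step size $h$ is small. We study what remains of this property for the Schrödinger equation, for methods with nonnegative kinetic coefficients and complex potential coefficients. On the torus we find an order barrier. Every such method of order at least three exhibits exponential growth, at a rate independent of $h$, for every non-constant smooth potential and every small $h$ outside a countable set. In one dimension, with $N$ grid points, unstable eigenvalues appear when $hN$ is of order one. In the whole space, under a standard local decay assumption, the same methods are stable without any CFL condition. They are conjugate to the exact flow if there are no bound states. If there are simple bound states, the symmetric-conjugate ones stay close to a unitary group for times longer than any power of $1/h$.

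## 1 Introduction

This work deals with the time integration of the Schrödinger equation

$$i\,\partial_t u=Hu,\qquad H=A+B,\qquad A=-\Delta,\qquad B=V(x),\tag{1.1}$$

on the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ or on $\mathbb R^d$, with a smooth real potential $V$. We consider splitting methods

$$S_h=e^{-iha_rA}\,e^{-ihb_rB}\cdots e^{-iha_1A}\,e^{-ihb_1B}\,e^{-iha_0A},\qquad \sum_l a_l=\sum_l b_l=1.\tag{1.2}$$

The method has order $p$ if $S_h=e^{-ihH}+\mathcal O(h^{p+1})$ as formal series in the non-commuting symbols $A,B$. We call it *forward* if $a_l\ge0$ for all $l$, while the $b_l$ may be any complex numbers. The factor $e^{-ihb_lB}$, or *kick*, acts at the fraction $c_l=a_0+\dots+a_{l-1}$ of the step. After merging adjacent kicks, $0\le c_1<\dots<c_r\le1$.

A forward method with real $b_l$ has order at most two [13, 21, 22]. Complex coefficients remove this restriction [6, 14], and forward methods then exist in every order [2]. They are natural candidates for (1.1). The solution is complex anyway, and real $a_l$ keep every factor in (1.2) bounded. However, $S_h$ is no longer unitary, and the elementary bound

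$$\|S_h^n\|\le e^{C_0|n|h},\qquad C_0=\|V\|_\infty\sum_l|\operatorname{Im}b_l|,\tag{1.3}$$

allows the mass $\mathcal M(u)=\|u\|^2$ to grow exponentially.

Following [5], Bernier, Blanes, Casas and Escorihuela-Tomàs [3] showed that a symmetry prevents this growth in finite dimension. A forward method is *symmetric-conjugate* if

$$a_{r-l}=a_l,\qquad b_{r+1-l}=\overline{b_l},\qquad\text{so that}\qquad \overline{S_h}=S_h^{-1},\quad S_h^*=S_{-h}.\tag{1.4}$$

When $A,B$ are real matrices and $H$ has real simple eigenvalues, they prove that $S_h$ is conjugate to a unitary matrix for $h<h^*$. They then design forward methods of orders up to six for (1.1). A second class with similar properties is given in [4]. The threshold $h^*$ depends on the matrices, so these results do not say what happens when the grid is refined, or for (1.1) itself.

The long-time theory for (1.1) has concentrated on real coefficients. On the torus it is governed by resonant step sizes [7, 8, 11]. On $\mathbb R^d$, Bal [1] recently obtained convergence on scattering states, uniformly in time. In all these works the stability in $L^2$ follows from unitarity. For complex coefficients it is the first thing to be decided.

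We decide it here, and the answer depends on the domain.

- On $\mathbb T^d$, *the barrier of order two comes back as a stability barrier*. No choice of the $b_l$ avoids exponential growth at order three or higher, for any non-constant potential. The conservation of mass for $H^s$ data already fails at times of order $|\log h|$.
- For the pseudo-spectral discretization, the growth rate tends to zero with $h$ and $hN$. In one dimension it is of order one as soon as $hN$ is a large constant, for most $h$.
- On $\mathbb R^d$, dispersion suppresses the instability, and an analogue of the theorem of [3] holds with no restriction on the frequencies.

Section 2 describes the mechanism on an example. Section 3 treats the torus and Section 4 the whole space.

Throughout, $\|\cdot\|$ is the $L^2$ norm or the associated operator norm, and $D=-i\nabla$. We write $\mathcal O(h^\infty)$ for a quantity that is $\mathcal O(h^M)$ for every $M$. The (lower) *density* of a set $\mathcal G$ of step sizes is the (lower) limit of $|\mathcal G\cap(0,\varepsilon)|/\varepsilon$ as $\varepsilon\to0$. Adding a constant to $V$ multiplies $S_h$ by a scalar of modulus one, so on the torus we assume $\hat V(0)=0$.

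## 2 Forward methods at high frequencies: an illustrative example

A wave packet with frequency of order $1/h$ travels a distance of order one during a step. If it returns to its initial position after a few steps, it meets the same kicks at the same places again and again.

To make this precise, let $k\in\mathbb Z^d$ and write $k=\frac{y}{2h}+\xi$ with $y,\xi\in\mathbb R^d$. Set $A_\xi=|D+\xi|^2$ and $T_yf=f(\cdot-y)$. Then

$$e^{-ik\cdot x}\,e^{-ihaA}\,e^{ik\cdot x}=e^{-ia\varphi}\,T_{ay}\,e^{-ihaA_\xi},\qquad \varphi=\frac{|y|^2}{4h}+y\cdot\xi .$$

Suppose that $qy\in2\pi\mathbb Z^d$ for an integer $q\ge1$. We move all translations to the left, using $VT_y=T_yV(\cdot+y)$, and note that $T_{qy}=I$. This gives

$$e^{-ik\cdot x}\,S_h^q\,e^{ik\cdot x}=e^{-iq\varphi}\,\Psi_h.\tag{2.1}$$

Here $\Psi_h$ is the product $S_h^q$ with $A$ replaced by $A_\xi$, and with $V$ replaced by $V(\cdot+(n+c_l)y)$ in the $l$-th kick of step $n=0,\dots,q-1$. Thus $\Psi_h$ is a consistent splitting method, with step $qh$, for the operator

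$$L_{y,\xi}=A_\xi+V_y,\qquad V_y=\frac1q\sum_{n=0}^{q-1}\sum_{l=1}^r b_l\,V(\cdot+(n+c_l)y).\tag{2.2}$$

The effective potential $V_y$ is complex. Define

$$\beta(j)=\sum_l b_l\,e^{2\pi ijc_l},\qquad \gamma(j)=\beta(j)\beta(-j),\qquad j\in\mathbb Z .$$

Then

$$V_y(x)=\sum_{m\in\mathbb Z^d,\ m\cdot y\in2\pi\mathbb Z}\hat V(m)\,\beta\Big(\frac{m\cdot y}{2\pi}\Big)e^{im\cdot x}.\tag{2.3}$$

As an example, take $d=1$, $V=2\epsilon\cos x$, $y=2\pi$ and $\xi=-1/2$. The operator $A_\xi$ has the double eigenvalue $1/4$, which $V_y$ splits into

$$\tfrac14\pm\epsilon\sqrt{\gamma(1)}+\mathcal O(\epsilon^2).$$

The third-order scheme $S_h^{[3,2]}$ of [3] has nodes $(0,\frac3{10},\frac7{10},1)$ and coefficients

$$b_1=\overline{b_4}=\frac{13}{126}-i\frac{\sqrt{59/2}}{63},\qquad b_2=\overline{b_3}=\frac{25}{63}+i\frac{5\sqrt{59/2}}{126}.$$

One finds $\beta(1)\approx-0.449$ and $\beta(-1)\approx0.371$. For small $\epsilon>0$, the operator $L_{y,\xi}$ therefore has an eigenvalue with imaginary part close to $0.41\,\epsilon$. This number does not depend on $h$: reducing the step only moves the unstable mode to a higher frequency.

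For real coefficients, $\gamma(j)=|\beta(j)|^2\ge0$. One might hope to keep this sign with well-chosen complex coefficients. The next section shows that the order conditions forbid it.

## 3 Stability analysis on the torus

### 3.1 Main results

Let $\mathcal E$ be the countable set of $h>0$ such that $\pi/h$ is a rational combination of $1,c_1,\dots,c_r$.

**Theorem 3.1.** *Let $S_h$ be a forward method of order at least three, and let $V\in C^\infty(\mathbb T^d;\mathbb R)$ be non-constant. Then there exist $\Gamma>0$ and a set $\mathcal G$ of density one with the following property. For every $T>0$, provided that $h$ is small enough and $0\le nh\le T|\log h|$,*

$$\|S_h^n\|\ge\tfrac12\,e^{\Gamma nh}\qquad\text{if }h\notin\mathcal E,\tag{3.1}$$

*and, for every $s\ge0$, with a constant $C_s$ independent of $h$ and $n$,*

$$\|S_h^n\|_{H^s\to L^2}\ge C_s^{-1}\,h^{2s}\,e^{\Gamma nh}\qquad\text{if }h\in\mathcal G.\tag{3.2}$$

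**Corollary 3.2 (order barrier).** *Suppose that a forward method satisfies $\sup_{n\ge0}\|S_h^n\|\le Ch^{-M}$ for one non-constant smooth real potential, some constants $C,M$, and almost every small $h$. Then its order is at most two.*

*Moreover, in the setting of Theorem 3.1, for every $s\ge0$ there is $T>0$ such that*

$$\sup_{\|u\|_{H^s}=1}\ \max_{0\le nh\le T|\log h|}\mathcal M(S_h^nu)\longrightarrow\infty\qquad\text{as }h\to0\text{ in }\mathcal G .$$

*Proof.* Take $T>M/\Gamma$ in (3.1) and $T>2s/\Gamma$ in (3.2). $\square$

In particular, at order three or higher there is no factorization $S_h=P_hU_hP_h^{-1}$, valid for almost every small $h$, with $U_h$ unitary and $\|P_h\|\|P_h^{-1}\|$ polynomially bounded in $1/h$.

Now let $S_{h,N}$ and $H_N$ denote the Fourier collocation versions of $S_h$ and $H$, with $N$ points in each direction.

**Theorem 3.3.** *Let $S_h$ be a forward method and $V\in C^\infty(\mathbb T^d;\mathbb R)$.*

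1. *For every $M$ there is $C_M$ such that, for all $N$, all $h\le1$ and $0\le nh\le1$,*
$$\|S_{h,N}^n-e^{-inhH_N}\|\le C_M\big(h+(hN)^M\big).$$
2. *Assume that $d=1$, that the order is at least three and that $V$ is non-constant. For every $\delta>0$ there exist $\sigma>0$ and a set $\mathcal G_\delta$ of lower density at least $1-\delta$ with the following property. If $h\in\mathcal G_\delta$ is small enough and $\sigma\le hN\le|\log h|$, then $S_{h,N}$ has an eigenvalue of modulus greater than $e^{\Gamma h}$, with $\Gamma$ as in Theorem 3.1.*

**Corollary 3.4.** *In the setting of part 1, every eigenvalue $z$ of $S_{h,N}$ satisfies $h^{-1}\log|z|\le C_M(h+(hN)^M)$. In the setting of part 2, if all eigenvalues of $S_{h,N}$ have modulus one for $0<h<h^*(N)$, then $h^*(N)\le C/N$ for large $N$.*

*Proof.* For the first claim take $n=\lfloor1/h\rfloor$. For the second, $\mathcal G_{1/4}$ meets the interval $[\sigma/N,2\sigma/N]$ when $N$ is large. $\square$

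**Remark.** We comment on the scope of these statements and on the origin of the tools.

- The barrier is sharp. The Strang splitting is forward, unitary and of order two. Real methods that are not forward are unitary and exist in every order.
- The time scale is also sharp. The usual error bound $Ch^pe^{Cnh}\|u\|_{H^{2p+2}}$ gives near conservation of mass up to times $c|\log h|$.
- Theorem 3.1 bounds the powers of $S_h$ on a logarithmic time interval. We prove the existence of an unstable *eigenvalue* only in the setting of Theorem 3.3.
- Lemma 3.5 below is a Fourier form of the quadratic order condition behind the classical barrier (see [2]). Identity (2.1) is in the spirit of the quantum resonances of the kicked rotor [15].
- Lemma 3.6 adapts to complex potentials the Herglotz properties of the quasimomentum of Hill's equation [17, 19]. The reduction to one lattice direction in Lemma 3.7 recalls [10].

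### 3.2 Technical lemmas

**Lemma 3.5.** *Every forward method of order at least three satisfies*

$$\sum_{j\ge1}\frac{\gamma(j)}{j^2}=0 .$$

*Proof.* Comparing the coefficients of the words $BA$, $BA^2$ and $BAB$ in $S_h$ and $e^{-ihH}$ gives

$$\sum_lb_lc_l=\frac12,\qquad\sum_lb_lc_l^2=\frac13,\qquad\sum_{l,l'}b_lb_{l'}|c_l-c_{l'}|=\frac13 .$$

The first two identities imply $\sum_{l,l'}b_lb_{l'}(c_l-c_{l'})^2=\frac16$. By symmetry in $l,l'$,

$$\gamma(j)=\sum_{l,l'}b_lb_{l'}\cos2\pi j(c_l-c_{l'}).$$

For $|x|\le1$ one has $\sum_{j\ge1}j^{-2}\cos2\pi jx=\pi^2(x^2-|x|+\frac16)$. Since $|c_l-c_{l'}|\le1$, the series equals $\pi^2(\frac16-\frac13+\frac16)=0$. $\square$

The next lemma turns a wrong sign into an unstable eigenvalue, with no smallness assumption on the potential.

**Lemma 3.6.** *Let $Q\in C^\infty(\mathbb T;\mathbb C)$ have mean zero, and set $I=\frac1{2\pi}\int_0^{2\pi}Q^2$. If $\operatorname{Re}I<0$, then for some $\xi\in\mathbb R$ the operator $(D+\xi)^2+Q$ on $L^2(\mathbb T)$ has an eigenvalue in $\mathbb C_+=\{\operatorname{Im}\lambda>0\}$.*

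*Proof.* Let $\mathcal D(\lambda)$ be half the trace of the monodromy matrix of $-\psi''+Q\psi=\lambda\psi$ over $[0,2\pi]$. This function is entire of order at most $1/2$. The eigenvalues in question are the roots of $\mathcal D(\lambda)=\cos2\pi\xi$.

Suppose that for every $\xi$ none of them lies in $\mathbb C_+$. The map $\kappa\mapsto\cos2\pi\kappa$ is a covering of $\mathbb C\setminus[-1,1]$ by $\mathbb C_+$. Hence there is a holomorphic function $\kappa:\mathbb C_+\to\mathbb C_+$, unique up to an additive integer, with $\mathcal D=\cos2\pi\kappa$.

*Asymptotics.* Let $\lambda=\omega^2$ with $\pi/4\le\arg\omega<\pi/2$ and $|\omega|$ large. The function $\psi=\exp(i\int f)$ solves the equation if $f^2-if'+Q=\omega^2$. We look for a periodic solution

$$f=\omega+\frac{f_1}{\omega}+\frac{f_2}{\omega^2}+\frac{f_3}{\omega^3}+\tilde f,\qquad f_1=-\frac Q2,\quad f_2=\frac i2f_1',\quad f_3=\frac{if_2'-f_1^2}2 .$$

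The remainder must satisfy $(2\omega+D)\tilde f=\mathcal O(|\omega|^{-3})+\mathcal O(|\omega|^{-1})\tilde f-\tilde f^2$. On the algebra $H^1(\mathbb T)$, the inverse of $2\omega+D$ has norm at most $1/(2\operatorname{Im}\omega)$. The contraction principle gives a solution $\tilde f=\mathcal O(|\omega|^{-4})$, continuous in $\omega$.

The mean $\langle f\rangle$ lies in $\mathbb C_+$, and $e^{2\pi i\langle f\rangle}$ is a Floquet multiplier. With a suitable choice of the integer, $\kappa=\langle f\rangle$ in this region, so that

$$\kappa(\lambda)=\omega-\frac{I}{8\omega^3}+\mathcal O(|\omega|^{-4}).\tag{3.3}$$

*Positivity.* By Hadamard's theorem, the logarithmic derivative of $\mathcal D-\cos2\pi\xi$ is $\sum_n(\lambda-\lambda_n(\xi))^{-1}$, where the $\lambda_n(\xi)$ are its zeros. This sum has nonpositive imaginary part on $\mathbb C_+$. Averaging over $\xi$ gives

$$\int_0^1\frac{\mathcal D'(\lambda)\,d\xi}{\mathcal D(\lambda)-\cos2\pi\xi}=-2\pi i\,\kappa'(\lambda).$$

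Therefore $\operatorname{Re}\kappa'\ge0$, and $\operatorname{Re}\kappa$ is nondecreasing along horizontal lines. By (3.3) it tends to $0$ at their left end. Hence $\operatorname{Re}\kappa\ge0$, and so $\operatorname{Im}\kappa^2\ge0$ on $\mathbb C_+$.

Since $\kappa(it)^2/(it)\to1$ as $t\to+\infty$, the Herglotz representation of $\kappa^2$ gives $\operatorname{Im}\kappa(it)^2\ge t$. But (3.3) gives

$$\operatorname{Im}\kappa(it)^2=t+\frac{\operatorname{Re}I}{4t}+\mathcal O(t^{-3/2}).$$

This contradicts $\operatorname{Re}I<0$. $\square$

In the next three lemmas we assume the hypotheses of Theorem 3.1. We use the standard fact that an isolated eigenvalue of finite algebraic multiplicity persists under small relatively bounded perturbations.

**Lemma 3.7.** *There exist $y\in2\pi\mathbb Q^d$ and $\xi_0\in\mathbb R^d$ such that $L_{y,\xi_0}$ has an eigenvalue in $\mathbb C_+$.*

*Proof.* Choose a primitive vector $m_0\in\mathbb Z^d$ such that the numbers $v_n=\hat V(nm_0)$ are not all zero. For coprime positive integers $j,j'$ define

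$$Q_{j,j'}(\theta)=\sum_{n\in\mathbb Z}v_{nj'}\,\beta(nj)\,e^{inj'\theta},\qquad I_{j,j'}=\frac1{2\pi}\int_0^{2\pi}Q_{j,j'}^2=2\sum_{n\ge1}|v_{nj'}|^2\gamma(nj).$$

Every pair of positive integers can be written in exactly one way as $(nj,nj')$ with $j,j'$ coprime. Lemma 3.5 therefore yields the absolutely convergent sum rule

$$\sum_{\gcd(j,j')=1}\Big(\frac{j'}{j}\Big)^2I_{j,j'}=2\Big(\sum_{n\ge1}n^2|v_n|^2\Big)\Big(\sum_{j\ge1}\frac{\gamma(j)}{j^2}\Big)=0.\tag{3.4}$$

By Dirichlet's approximation theorem, there is a sequence of positive integers $j$ along which $jc_l\to0$ modulo $1$ for every $l$. Along it $\gamma(nj)\to1$ for each $n$, so $I_{j,1}\to2\sum_{n\ge1}|v_n|^2>0$. One term of (3.4) thus has positive real part. Consequently $\operatorname{Re}I_{j,j'}<0$ for some other pair, which we now fix.

Apply Lemma 3.6 to $|m_0|^{-2}Q_{j,j'}$, obtaining a number $\xi$, and set $\xi_0=\xi m_0$. By considering functions of $m_0\cdot x$, we see that $A_{\xi_0}+Q_{j,j'}(m_0\cdot x)$ has an eigenvalue in $\mathbb C_+$.

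Given $R$, choose $y\in2\pi\mathbb Q^d$ on the hyperplane $m_0\cdot y=2\pi j/j'$ such that $m\cdot y\notin2\pi\mathbb Z$ for all $m\in\mathbb Z^d\setminus\mathbb Zm_0$ with $|m|\le R$. This is possible because the excluded set is closed and nowhere dense in the hyperplane. By (2.3),

$$\|V_y-Q_{j,j'}(m_0\cdot x)\|_\infty\le C\sum_{|m|>R}|\hat V(m)| .$$

For large $R$ the eigenvalue persists in $\mathbb C_+$. $\square$

Fix such $y$ and $\xi_0$, an eigenvalue $\lambda_0\in\mathbb C_+$, and an integer $q\ge1$ with $qy\in2\pi\mathbb Z^d$. Set $\Gamma=\frac14\operatorname{Im}\lambda_0$. Given $0<\eta<1/2$, we call $k\in\mathbb Z^d$ *resonant for $h$* if there is $\nu\in\mathbb Z^d$ such that, for all $l$ and all coordinates $\alpha$,

$$\operatorname{dist}(c_l\nu_\alpha,\mathbb Z)<\eta,\qquad\Big|k_\alpha-\frac{y_\alpha+2\pi\nu_\alpha}{2h}-\xi_{0,\alpha}\Big|<\eta.\tag{3.5}$$

**Lemma 3.8.** *One can choose $\eta$ so that the following holds. If $h$ is small and $k$ is resonant for $h$, there exist $z\in\mathbb C$ and $w\in C^\infty(\mathbb T^d)$ with*

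$$e^{2\Gamma qh}\le|z|\le1+Ch,\qquad\|w\|=1,\qquad\|w\|_{H^s}\le C_s,$$

$$\big\|e^{-ik\cdot x}S_h^q(e^{ik\cdot x}w)-zw\big\|_{H^s}=\mathcal O(h^\infty)$$

*for every $s$. All constants are independent of $h$ and $k$.*

*Proof.* Put $y'=y+2\pi\nu$ and $\xi=k-y'/(2h)$. We use (2.1) with $y'$ in place of $y$, and write $L=L_{y',\xi}$. By (2.2) and (3.5), $\|V_{y'}-V_y\|_\infty\le C\eta$. Hence $L-L_{y,\xi_0}$ has norm $\mathcal O(\eta)$ from $H^1$ to $L^2$.

Let $\mathcal R=\frac{i}{qh}(\Psi_h-I)-L$. Taylor's formula in $h$, with $y'$ and $\xi$ frozen, gives

$$\|\mathcal Rf\|_{H^s}\le C_sh\|f\|_{H^{s+4}}.$$

This is uniform in $\nu$, because $\Psi_h$ involves only translates of $V$. If $\Pi$ is the projector onto the modes $|m|\le h^{-1/8}$, it follows that $\|\mathcal R\Pi\|_{H^s\to H^s}\le C_sh^{1/2}$.

For $\eta$ and $h$ small, $L+\mathcal R\Pi$ therefore has an eigenvalue $\lambda$ with $|\lambda-\lambda_0|<\Gamma$. Let $w$ be a normalized eigenvector. From $A_\xi w=(\lambda-V_{y'}-\mathcal R\Pi)w$ we obtain $\|w\|_{H^s}\le C_s$ by induction on $s$. Then

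$$\Psi_hw-(1-iqh\lambda)w=-iqh\,\mathcal R(I-\Pi)w=\mathcal O(h^\infty)\quad\text{in every }H^s .$$

Take $z=e^{-iq\varphi}(1-iqh\lambda)$. It satisfies $|z|\ge1+3\Gamma qh\ge e^{2\Gamma qh}$ for small $h$. $\square$

From now on $\eta$ is fixed as in Lemma 3.8.

**Lemma 3.9.** *Every $h\notin\mathcal E$ has a resonant $k$. Moreover, for every $\delta>0$ there is $\sigma_0$ such that the set $\mathcal G_\delta$ of steps having a resonant $k$ with $|k|\le\sigma_0/h$ has lower density at least $1-\delta$.*

*Proof.* Conditions (3.5) can be treated one coordinate at a time. If $h\notin\mathcal E$, Kronecker's theorem shows that the closure of $\{\nu(c_1,\dots,c_r,\pi/h):\nu\in\mathbb Z\}$ in $(\mathbb R/\mathbb Z)^{r+1}$ contains $\{0\}\times\mathbb R/\mathbb Z$. This proves the first claim.

For the second, put $\tau=1/h$ and fix a coordinate $\alpha$. Infinitely many positive integers $\nu$ satisfy the first condition in (3.5). Each of them *fails* at $\tau$ when

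$$\operatorname{dist}(\omega_\nu\tau+\xi_{0,\alpha},\mathbb Z)\ge\eta,\qquad\omega_\nu=\pi\nu+y_\alpha/2 .$$

For $\omega_\nu>0$, the failing part of an interval of length $\ell$ has measure at most $(1-2\eta)\ell+1/\omega_\nu$.

Suppose that $J$ values of $\nu$ have been chosen, and that in every unit interval they all fail only on a union of at most $N_J$ intervals, of total length at most $(1-\eta)^J$. If the next $\nu$ is large enough, the same holds for $J+1$, with some $N_{J+1}$. We stop when $d(1-\eta)^J\le\delta$.

The steps that are not in $\mathcal G_\delta$ then occupy at most a measure $\delta$ of each unit interval in $\tau\ge1$. Since $|dh|=d\tau/\tau^2$, their measure in $(0,\varepsilon)$ is at most $\delta\varepsilon(1+o(1))$. $\square$

The last lemma concerns the fully discrete scheme, for an arbitrary forward method. We identify the modes with $k\in(\mathbb Z/N\mathbb Z)^d$, and $|k|$ is the length of the representative in $[-N/2,N/2)^d$. Then $A=\operatorname{diag}(|k|^2)$ and $B=\sum_{m\in\mathbb Z^d}\hat V(m)\Sigma_m$, where $\Sigma_m$ is the cyclic shift by $m$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

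**Lemma 3.10.** *Let $h\le1$ and $0\le nh\le1$. Then the estimate in part 1 of Theorem 3.3 holds. If $d=1$, one also has*

$$\|S_{h,N}^n-e^{-inhA}\|_2^2\le C(1+hN).\tag{3.6}$$

*Proof.* Put $B(t)=e^{ithA}Be^{-ithA}$ and $Y_n=e^{inhA}S_{h,N}^n$. In operator norm, uniformly in $N$,

$$Y_{n+1}=\big(I-ihJ_n+\mathcal O(h^2)\big)Y_n,\qquad J_n=\sum_lb_lB(n+c_l).$$

We compare $Y_n$ with a sequence $Z_n$ that satisfies the same recursion with $J_n^0$ in place of $J_n$. For the first estimate, $Z_n=e^{inhA}e^{-inhH_N}$ and $J_n^0=\int_0^1B(n+t)\,dt$. For the second, $Z_n=I$ and $J_n^0=0$.

Let $F_n=h\sum_{n'<n}(J_{n'}-J_{n'}^0)$. Then

$$Z_{n+1}^{-1}Y_{n+1}-Z_n^{-1}Y_n=-iZ_n^{-1}(F_{n+1}-F_n)Y_n+\mathcal O(h^2).$$

The increments of $Y_n$ and $Z_n^{-1}$ are $\mathcal O(h)$. Summation by parts gives, in either norm,

$$\|Y_n-Z_n\|_*\le C\max_{n'\le n}\|F_{n'}\|_*+Ch\|I\|_* .\tag{3.7}$$

We have $F_n=\sum_m\hat V(m)\Sigma_m\operatorname{diag}(f_m(k))$, where

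$$f_m(k)=h\,\chi(\omega)\sum_{n'<n}e^{in'\omega},\qquad\omega=h\big(|k+m|^2-|k|^2\big).$$

In the first case $\chi(\omega)=\sum_lb_le^{ic_l\omega}-\int_0^1e^{it\omega}dt$. In the second the integral is absent. In both cases $|f_m|\le C$.

In the first case $|\chi(\omega)|\le C|\omega|$, so $|f_m(k)|\le Ch$ whenever $|\omega|\le\pi$. Since $|\omega|\le ChN|m|$, we obtain

$$\|F_n\|\le Ch+C\sum_{|m|\ge c/(hN)}|\hat V(m)|\le C_M\big(h+(hN)^M\big).$$

In the second case $d=1$, only $m\ne0$ contributes, and

$$|f_m(k)|\le C\min\big(1,\ h/\operatorname{dist}(\omega,2\pi\mathbb Z)\big).$$

Apart from at most $|m|$ values of $k$, one has $\omega=h(2km+m^2)$. These numbers form an arithmetic progression with spacing at least $2h$ and length at most $2hN|m|$. It meets at most $C(1+hN|m|)$ of the intervals $2\pi j+[-\pi,\pi]$, and each of them contributes $\mathcal O(1)$ to $\sum_k|f_m(k)|^2$. Hence $\sum_k|f_m(k)|^2\le C|m|(1+hN)$, and $\|F_n\|_2\le C(1+hN)^{1/2}$. Finally $h\|I\|_2\le(hN)^{1/2}$, so (3.7) gives (3.6). $\square$

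### 3.3 Proofs of the theorems

*Proof of Theorem 3.1.* Let $k$ be resonant for $h$, and set $u=e^{ik\cdot x}w$, with $w$ and $z$ from Lemma 3.8. By telescoping and (1.3),

$$\|S_h^{qn_1}u-z^{n_1}u\|\le n_1e^{Cn_1h}\,\mathcal O(h^\infty).$$

The right-hand side is $\mathcal O(h^\infty)$ as long as $qn_1h\le T|\log h|$. Write $n=qn_1+n_2$ with $0\le n_2<q$. For small $h$,

$$\|S_h^nu\|\ge e^{-C_0qh}\big(e^{2\Gamma qn_1h}-\mathcal O(h^\infty)\big)\ge\tfrac12e^{\Gamma nh}.$$

Together with the first part of Lemma 3.9, this proves (3.1).

Let $\mathcal G$ be the set of steps having a resonant $k$ with $|k|\le h^{-2}$. Near $0$ it contains each $\mathcal G_\delta$, so it has density one. For such a $k$ we have $\|u\|_{H^s}\le C_sh^{-2s}$, and (3.2) follows. $\square$

*Proof of Theorem 3.3.* Part 1 is contained in Lemma 3.10. For part 2, take $\mathcal G_\delta$ and $\sigma_0$ from Lemma 3.9, and set $\sigma=4\sigma_0$. There is then a resonant $k$ with $|k|\le N/4$. Let $u$ and $z$ be as above, and let $u_N$ be the trigonometric interpolant of $u$.

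Interpolation commutes exactly with the kicks. It commutes with a free flow up to twice the $\ell^1$ norm of the Fourier coefficients outside $[-N/2,N/2)$. Each intermediate state in the computation of $S_h^qu$ is $e^{ikx}$ times a function bounded in every $H^s$. These errors are therefore $\mathcal O(N^{-M})$ for all $M$, hence $\mathcal O(h^\infty)$. Thus $\|u_N\|\to1$ and $S_{h,N}^qu_N=zu_N+\mathcal O(h^\infty)$.

Let $n=q\lfloor1/(qh)\rfloor$, $W=S_{h,N}^n$ and $\zeta=z^{n/q}$. For small $h$,

$$Wu_N=\zeta u_N+\mathcal O(h^\infty),\qquad|\zeta|\ge e^{3\Gamma/2}.\tag{3.8}$$

By (3.6), $W=U+F$ with $U$ unitary and $\|F\|_2^2\le C|\log h|$.

Suppose that all eigenvalues of $S_{h,N}$ have modulus at most $e^{\Gamma h}$. Then those of $W$ have modulus at most $e^\Gamma$. We use the regularized determinant $\det_2(I+K)=\det(I+K)e^{-\operatorname{tr}K}$ and Carleman's inequalities [9, XI.6]:

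$$|{\det}_2(I+K)|\le e^{\|K\|_2^2/2},\qquad|{\det}_2(I+K)|\,\|(I+K)^{-1}\|\le e^{(1+\|K\|_2^2)/2}.$$

The function $\Phi(\lambda)=\det_2\big(I+F(U-\lambda)^{-1}\big)$ is holomorphic and has no zeros in $|\lambda|>e^\Gamma$, and $\Phi(\infty)=1$. In this region $\log|\Phi|\le C|\log h|$.

Harnack's inequality, applied to the nonnegative harmonic function $C|\log h|-\log|\Phi|$, gives $\log|\Phi(\zeta)|\ge-C'|\log h|$. Since

$$W-\zeta=\big(I+F(U-\zeta)^{-1}\big)(U-\zeta),$$

the second inequality of Carleman yields $\|(W-\zeta)^{-1}\|\le h^{-C''}$. This contradicts (3.8) for small $h$. $\square$

### 3.4 Applications to known schemes

Only the conditions of order three were used. The theorems therefore apply to all the methods constructed in Section 4 and in the Appendix of [3]. This includes those of Runge–Kutta–Nyström type, since the simplifying assumption $[B,[B,[B,A]]]=0$ affects only higher orders. They also apply to the methods of arbitrary order in [2], and to any forward alternating-conjugate method [4] of order at least three.

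There is no conflict with the finite-dimensional theorem of [3]. Corollary 3.4 shows that its threshold must tend to zero at least like $1/N$. Nor do we claim that the growth is visible in a given computation. The constants $\sigma$ and $\Gamma$ depend on the method and on the potential, and $\Gamma$ may be very small.

## 4 Symmetric-conjugate methods in the whole space

### 4.1 Main result

The instability of Section 3 requires a wave packet to come back to the potential repeatedly. On $\mathbb R^d$, fast packets escape.

Let $V$ be a real function in the Schwartz class $\mathcal S$. We assume that the point spectrum of $H$ consists of finitely many negative eigenvalues $E_j$, possibly none. Let $P_b$ be the projector onto the bound states, and $P_c=I-P_b$. We also assume *local decay*: for some weight $\rho=(1+|x|^2)^{-s_0/2}$ with $s_0>d/2$,

$$\|\rho\,e^{-itH}P_c\,\rho\|\le g(|t|),\qquad g\le1\text{ nonincreasing and integrable on }[0,\infty).\tag{4.1}$$

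These assumptions hold when zero is neither an eigenvalue nor a resonance of $H$ [16, 20].

**Theorem 4.1.** *Under these assumptions, let $S_h$ be a forward method of order $p\ge1$.*

1. *If $H$ has no eigenvalues, then for small $h$ there is a bounded invertible operator $P_h$ such that*
$$S_h=P_h\,e^{-ihH}\,P_h^{-1},\qquad\lim_{h\to0}\|P_h-I\|=0 .$$
2. *Suppose that the method is symmetric-conjugate and that the $E_j$ are simple, with spectral projectors $\Pi_j$. For every $M\ge1$ there are real numbers $E_j(h)=E_j+\mathcal O(h^p)$ such that the self-adjoint operator $\widetilde H_h=HP_c+\sum_jE_j(h)\Pi_j$ satisfies*
$$\lim_{h\to0}\ \sup_{|n|h\le h^{-M}}\big\|S_h^n-e^{-inh\widetilde H_h}\big\|=0 .$$

**Corollary 4.2.** *There is a function $\varepsilon(h)\to0$ such that, for all $u\in L^2(\mathbb R^d)$ and all Borel functions $|F|\le1$,*

$$\big|\,\|F(H)S_h^nu\|-\|F(H)u\|\,\big|\le\varepsilon(h)\|u\|.$$

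*This holds for all $n\in\mathbb Z$ in case 1, and for $|n|h\le h^{-M}$ in case 2. In particular, the mass and its distribution over the spectrum of $H$ are almost conserved.*

*Proof.* The unitary groups generated by $H$ and $\widetilde H_h$ commute with $F(H)$. $\square$

**Remark.** The proof combines Kato's method of smooth perturbations [18] with averaging in time. For real coefficients, Bal [1] proves strong convergence on scattering states, uniformly in time, under weaker assumptions on $V$. He also constructs approximate bound states of the scheme, as we do in Lemma 4.4. The new points here are the stability of non-unitary schemes and the convergence in operator norm. We do not claim stability for all times in case 2.

### 4.2 Technical lemmas

We first assume $c_1>0$, and remove this restriction at the end. Fix a final time $t_f\in h\mathbb N$. On $(0,t_f]$ consider the measure

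$$\mu=dt+h\sum_{n,l}\delta_{(n+c_l)h},$$

and let $\mathcal X=L^2(\mu;L^2(\mathbb R^d))$. We define three operators.

- $\mathcal T:L^2\to\mathcal X$ is given by $(\mathcal Tf)(t)=\rho e^{-itH}P_cf$. Thus $\mathcal T\mathcal T^*$ has the kernel $\mathcal K(t-s)$, where $\mathcal K(t)=\rho e^{-itH}P_c\rho$.
- $K$ is the operator on $\mathcal X$ with kernel $\mathbf 1_{s<t}\,\mathcal K(t-s)$.
- $\Theta$ is multiplication by $h^{-1}\rho^{-2}(e^{-ihb_lV}-1)$ at the atoms $(n+c_l)h$, and by $i\rho^{-2}V$ at all other times.

An interval of length $\ell$ has measure at most $C(\ell+h)$. By (4.1) and Schur's test, the three operators are bounded uniformly in $h\le1$ and $t_f$. Since $\sum_lb_l=1$, we also have, in operator norm,

$$\int_{(nh,(n+1)h]}\Theta\,d\mu=\mathcal O(h^2).\tag{4.2}$$

**Lemma 4.3.** *The norms of $K\Theta K$, $\mathcal T^*\Theta K$ and $\mathcal T^*\Theta\mathcal T$ tend to zero as $h\to0$, uniformly in $t_f$.*

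*Proof.* We first check that $\mathcal K$ is continuous in norm for $t\ne0$. For $\mathcal K_0(t)=\rho e^{-itA}\rho$, the explicit kernel shows continuity even in Hilbert–Schmidt norm. Duhamel's formula

$$\rho e^{-itH}\rho=\mathcal K_0(t)-i\int_0^t\mathcal K_0(t-s)\,\rho^{-2}V\,\big(\rho e^{-isH}\rho\big)\,ds$$

and dominated convergence transfer norm continuity to $\rho e^{-itH}\rho$. The contribution of the bound states is clearly continuous.

Let $K_1,K_2\in\{K,\mathcal T\mathcal T^*\}$. We claim that $\|K_1\Theta K_2\|\to0$. Given $\epsilon>0$, choose $R\ge1$ with $\int_R^\infty g\le\epsilon$. Approximate each of the two convolution kernels by a Lipschitz kernel of norm at most $1$, supported in $[-R,R]$, with error at most $\epsilon/R$ for $\epsilon\le|t|\le R-\epsilon$. By Schur's test, this changes $K_1$ and $K_2$ by $\mathcal O(\epsilon+h)$ in norm.

For the Lipschitz kernels $\mathcal K_1,\mathcal K_2$, the product has the kernel

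$$\int\mathcal K_1(t-s)\,\Theta(s)\,\mathcal K_2(s-t')\,d\mu(s).$$

By (4.2), each time step contributes $\mathcal O_\epsilon(h^2)$, and only $\mathcal O(R/h)$ steps contribute. The kernel is therefore $\mathcal O_\epsilon(h)$, and it vanishes for $|t-t'|>2R$. Schur's test gives $\limsup_{h\to0}\|K_1\Theta K_2\|\le C\epsilon$, which proves the claim.

Now use $\|\mathcal T^*X\|^2\le\|X\|\,\|\mathcal T\mathcal T^*X\|$ with $X=\Theta K$ and with $X=\Theta\mathcal T\mathcal T^*$. This shows that $\mathcal T^*\Theta K$ and $\mathcal T^*\Theta\mathcal T\mathcal T^*$ tend to zero. Finally, $\|\mathcal T^*\Theta\mathcal T\|^2\le C\|\mathcal T^*\Theta\mathcal T\mathcal T^*\|$. $\square$

The symmetry (1.4) enters only through the next lemma, whose proof is the argument of [3] carried out on formal series. Let $\phi_j$ be real normalized eigenfunctions of $H$.

**Lemma 4.4.** *In case 2 of Theorem 4.1, for every $M'$ there are real polynomials $E_j(h)=E_j+\mathcal O(h^p)$ and functions $f_j^\pm=\phi_j+\mathcal O(h)$ in $\mathcal S$ such that*

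$$S_hf_j^+=e^{-ihE_j(h)}f_j^++\mathcal O(h^{M'}),\qquad S_h^*f_j^-=e^{ihE_j(-h)}f_j^-+\mathcal O(h^{M'}).$$

*Proof.* Formally $S_h=\exp(-ihH_h)$, where $H_h=H+\sum_{n\ge p}h^nH^{(n)}$ and each $H^{(n)}$ is a polynomial in $A,B$. The identity $\overline{S_h}=S_h^{-1}$ shows that these polynomials have real coefficients.

We solve $H_hf(h)=E_j(h)f(h)$ order by order, starting from $(\phi_j,E_j)$. At order $n$ the equation reads

$$(H-E_j)f^{(n)}=E^{(n)}\phi_j+(\text{a known real function in }\mathcal S).$$

Since $E_j$ is simple, the solvability condition determines a real number $E^{(n)}$, which vanishes for $0<n<p$. Since $E_j<0$, the real solution $f^{(n)}\perp\phi_j$ belongs to $\mathcal S$.

Truncate both series at order $M'$ and set $f_j^\pm=f(\pm h)$. The function $h\mapsto S_hf(h)-e^{-ihE_j(h)}f(h)$ is smooth with values in $\mathcal S$, so Taylor's formula gives the first estimate. The second follows from $S_h^*=S_{-h}$. $\square$

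### 4.3 Proof of the theorem

Given $v_0\in L^2$, let $v(t)$ follow the free flow between the times $(n+c_l)h$ and receive the corresponding kicks at these times. We take $v$ right-continuous, so that $v(nh)=S_h^nv_0$. Put

$$w(t)=\rho\,v(t^-),\qquad w_b(t)=\rho P_b\,v(t^-).$$

Between kicks, $\dot v=-iHv+iVv$. Duhamel's formula gives

$$w=\mathcal Tv_0+K\Theta w+w_b,\qquad e^{it_fH}P_cv(t_f)=P_cv_0+\mathcal T^*\Theta w.\tag{4.3}$$

By Lemma 4.3, $\|(K\Theta)^2\|\to0$. Hence $I-K\Theta$ has a uniformly bounded inverse for small $h$, and

$$\|w\|_{\mathcal X}\le C\big(\|v_0\|+\|w_b\|_{\mathcal X}\big).\tag{4.4}$$

Insert the first identity of (4.3) into the second, and use Lemma 4.3 again. We obtain

$$\|P_cv(t_f)-e^{-it_fH}P_cv_0\|\le\varepsilon(h)\|v_0\|+C\|w_b\|_{\mathcal X},\tag{4.5}$$

where $\varepsilon(h)\to0$ does not depend on $t_f$.

*Case 1.* Here $P_c=I$ and $w_b=0$. By (4.4), $w$ is square integrable with respect to $\mu$ on the whole half-line. The second identity of (4.3) then shows that $e^{inhH}S_h^n$ converges strongly to an operator $\Omega_h$ as $n\to+\infty$. By construction $\Omega_hS_h=e^{-ihH}\Omega_h$, and (4.5) gives $\|\Omega_h-I\|\le\varepsilon(h)$. We take $P_h=\Omega_h^{-1}$.

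*Case 2.* Apply Lemma 4.4 with $M'=2M+2$. Let $t_f\le h^{-M}$ and

$$\Lambda=\max_{0\le nh\le h^{-M}}\|S_h^n\|,$$

which is finite and at least $1$. Any $u$ with $\|u\|=1$ can be written as

$$u=\sum_j\alpha_jf_j^++v_0,\qquad\langle v_0,f_j^-\rangle=0\ \text{ for all }j,$$

with $\alpha_j=\langle u,\phi_j\rangle+\mathcal O(h)$ and $v_0=P_cu+\mathcal O(h)$. By Lemma 4.4 and telescoping, for $0\le nh\le h^{-M}$,

$$\big\|S_h^nf_j^+-e^{-inhE_j(h)}f_j^+\big\|+\big|\langle S_h^nv_0,f_j^-\rangle\big|\le Ch^{M+1}\Lambda.\tag{4.6}$$

For $t\in(nh,(n+1)h]$ we have $v(t^-)=G\,v(nh)$, where $G$ is the propagator over a part of one step. The function $(G^*)^{-1}f_j^-$ equals $\phi_j+\mathcal O(h)$ in $\mathcal S$. Its scalar product with $v(t^-)$ is $\langle S_h^nv_0,f_j^-\rangle$. Hence

$$|\langle v(t^-),\phi_j\rangle|\le Ch\|w(t)\|+Ch^{M+1}\Lambda .$$

Since $\mu((0,t_f])\le Ch^{-M}$, this gives $\|w_b\|_{\mathcal X}\le Ch\|w\|_{\mathcal X}+Ch\Lambda$. With (4.4) we get $\|w_b\|_{\mathcal X}\le Ch\Lambda$. From (4.6) we also get $\|P_bv(t_f)\|\le Ch\Lambda$.

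Combining these bounds with (4.5) and (4.6), we arrive at

$$\big\|S_h^n-e^{-inh\widetilde H_h}\big\|\le C\varepsilon(h)+Ch\Lambda,\qquad0\le nh\le h^{-M}.$$

Thus $\Lambda\le1+C\varepsilon(h)+Ch\Lambda$, so $\Lambda\le2$ for small $h$. This proves the result for $n\ge0$. Negative $n$ follow by complex conjugation, using (1.4).

*The case $c_1=0$.* The operator $e^{-ihb_1B}S_he^{ihb_1B}$ is a forward method whose kicks all occur at positive times. The functions of Lemma 4.4 are transported by this conjugation and remain $\phi_j+\mathcal O(h)$ in $\mathcal S$. The argument above therefore applies to the conjugated method. Since $e^{\pm ihb_1B}=I+\mathcal O(h)$ in norm, the conclusions pass back to $S_h$. $\square$

### 4.4 Application: the modified Pöschl–Teller potential

Up to a rescaling of time, the test problem of [3] corresponds to

$$V(x)=-\frac{\lambda(\lambda-1)}{\cosh^2x},\qquad\lambda(\lambda-1)=10 .$$

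On the line, $H$ has three simple negative eigenvalues, and zero is not a resonance because $\lambda$ is not an integer [12]. By Theorem 4.1, every forward symmetric-conjugate method almost conserves the mass of arbitrary $L^2$ data, and the population of each bound state, for times longer than any power of $1/h$.

If the same potential is periodized, with any fixed period, Theorem 3.1 applies after rescaling. Every one of these methods of order at least three then exhibits exponential growth. For these schemes, the periodic truncation required by the fast Fourier transform changes the stability of the time integrator, and Theorem 3.3 identifies $hN$ as the parameter that controls this effect.
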